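\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,textheight=622pt,textwidth=468pt,centering]{geometry}

\newcommand{\tpt}{$\mathbf{2\!+\!2}$}
\newcommand{\tpo}{$\mathbf{3\!+\!1}$}
\newcommand{\N}{$\mathbf{N}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Fishburn Triples and the Dimension of Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek has described interval orders by \emph{Fishburn triples}, in which
each incomparable pair of elements is classified as either nested or crossing.
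We use this classification to study order dimension. After a simple
modification of an interval order, its dimension is determined by a covering
problem for the crossing pairs alone.

As our main result, we show that for every fixed $t\ge3$, it is NP-complete to
decide whether an interval order has dimension at most~$t$. This settles a
long-standing question on the complexity of the dimension of interval orders.
The problem stays NP-complete when the depth of nesting is bounded by a
constant depending on~$t$. We also show that the largest dimension of an
interval order representable with $d$ distinct lengths is
$(1+o(1))\log_2 d$, which gives an asymptotic answer to a question of Keller,
Trenk and Young.
\end{abstract}

\section{Introduction}

The dimension of a poset, introduced by Dushnik and Miller~\cite{DM}, is the
least number of linear orders whose intersection is the given order. Posets of
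dimension at most two can be recognized in polynomial time.
Yannakakis~\cite{Yannakakis} proved that for each fixed $t\ge3$, recognizing
posets of dimension at most $t$ is NP-complete. The same is true for posets of
height two, where the last case $t=3$ is due to Felsner, Musta\c{t}\u{a} and
Pergel~\cite{FMP}.

Interval orders are the posets obtained by ordering a family of real intervals
from left to right. Their dimension can be arbitrarily large, as shown by
Bogart, Rabinovitch and Trotter~\cite{BRT}, but it grows very slowly: F\"uredi,
Hajnal, R\"odl and Trotter~\cite{FHRT} proved that the largest dimension of an
interval order of height $h$ is $(1+o(1))\log_2\log_2 h$. The known hardness
proofs do not apply to interval orders. The complexity of computing their
dimension is an old question (see, e.g., Felsner~\cite{Felsner}), which to our
knowledge has remained open.

The question is easy for two subclasses of interval orders, both counted by the
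Catalan numbers. Series-parallel interval orders have dimension at most two,
and semiorders have dimension at most three, by a theorem of
Rabinovitch~\cite{Rabinovitch}. Jel\'inek~\cite{Jelinek} has explained how
these two classes sit among all interval orders. He refines incomparability
into two relations, which we may think of as nesting and crossing. Each of the
two Catalan classes arises when one of the relations is empty.

The aim of this paper is to apply this idea, designed for enumeration, to the
dimension problem. We will see that the nested pairs can be ignored, while the
crossing pairs are rich enough to encode graph coloring. It follows that for
every fixed $t\ge3$, it is NP-complete to decide whether an interval order has
dimension at most~$t$.

The nested pairs still control how large the dimension can be. Keller, Trenk
and Young~\cite{KTY} have asked for good bounds on the largest dimension of an
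interval order representable by intervals of $d$ distinct lengths. Bir\'o and
Wan~\cite{BW} gave an upper bound of order $\log d$, whereas the examples
from~\cite{FHRT} give a lower bound of order $\log\log d$. We show that the
answer is $(1+o(1))\log_2 d$. The examples proving this are also the raw
material for our reduction.

We first fix the terminology of posets (Subsection~\ref{ssec-orders}) and of
Fishburn triples (Subsection~\ref{ssec-triples}). In
Section~\ref{sec-markings}, we express dimension in terms of the crossing
relation, and we relate it to the depth of nesting. In Section~\ref{sec-keys},
we construct the one gadget that the reduction needs, and then we state and
prove the main results.

\subsection{Orders and realizers}\label{ssec-orders}

All posets are finite, and partial orders are irreflexive. We write $[t]$ for
the set $\{1,\dotsc,t\}$. A \emph{linear extension} of a partial order $R$ is a
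linear order containing~$R$. A family of linear extensions is a
\emph{realizer} of $R$ if for each ordered pair $(x,y)$ of distinct
incomparable elements, some member of the family places $x$ above~$y$. The
\emph{dimension} of $R$ is the least size of a nonempty realizer.

A poset is an \emph{interval order} if its elements can be represented by
closed real intervals so that $x$ is smaller than $y$ exactly when the interval
of $x$ lies entirely to the left of the interval of~$y$. These are the
\tpt-free posets; see Fishburn's book~\cite{Fishburn} for background.

\subsection{Interval systems and Fishburn triples}\label{ssec-triples}

A \emph{system} is a finite set $X$ of closed intervals $x=[l_x,r_x]$ whose
$2|X|$ endpoints are all distinct. Any interval representation can be turned
into a system, by lengthening all the intervals by the same small amount and
then translating them by much smaller generic amounts. This changes neither the
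order nor the number of distinct lengths. The \emph{span} of a system is the
smallest interval containing all its members. A \emph{copy} of a system is its
image under an increasing bijection of the real line, and its \emph{mirror
image} is its image under $a\mapsto-a$.

On a system $X$, we consider three relations:
\begin{itemize}
\item $xRy$ if $r_x<l_y$,
\item $xSy$ if $l_y<l_x<r_x<r_y$, in which case $x$ is \emph{nested} in $y$, and
\item $xTy$ if $l_x<l_y<r_x<r_y$, in which case $(x,y)$ is a \emph{crossing pair}.
\end{itemize}
We write $\dim X$ for the dimension of the interval order $(X,R)$.

\begin{observation}\label{obs-triple}
The structure $(T,S,R)$ is a Fishburn triple in the sense of~\cite{Jelinek}.
That is, the following holds.
\begin{itemize}
\item $S$, $R$ and $T\cup R$ are partial orders, and any two distinct intervals
are comparable in exactly one of $T$, $S$, $R$.
\item If $xSy$, then $yRz$ implies $xRz$, and $zRy$ implies $zRx$.
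\item If $xTy$ and $xTz$, or if $yTx$ and $zTx$, then $y$ and $z$ are
incomparable in~$R$.
\end{itemize}
\end{observation}

In the terminology of~\cite{Jelinek}, a triple with $T=\emptyset$ is a Catalan
pair of type~1, and its order is (\tpt,\,\N)-free. A triple with $S=\emptyset$
is a Catalan pair of type~2, and its order is (\tpt,\,\tpo)-free, i.e., a
semiorder. To measure the distance from the latter case, we define the
\emph{depth} of a system to be the size of its longest $S$-chain. The depth of
an interval order is the least depth of a system representing it. A system with
$d$ distinct lengths has depth at most~$d$.

The order $R$ does not determine $T$ and $S$ in general. In the Fishburn matrix
of $R$, the rows correspond to the maximal runs of consecutive left endpoints,
and the columns to the maximal runs of right endpoints. Jel\'inek~\cite[Lemma~3.2]{Jelinek}
shows that the relation between two elements is forced when they lie in
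distinct rows and distinct columns. The next operation puts all the pairs of a
given system into this position.

\begin{definition}
For a system $X$, let $X^+$ be obtained by adding, for each $x\in X$, a short
interval around $l_x$ and a short interval around $r_x$. We call them the
\emph{left guard} and the \emph{right guard} of~$x$. The guards are chosen to
be pairwise disjoint, and each contains a single endpoint of~$X$.
\end{definition}

Note that $|X^+|=3|X|$, and that the depth of $X^+$ exceeds the depth of $X$ by
at most one.

\section{Markings}\label{sec-markings}

A \emph{placement} of a system $X$ is a function $p$ that assigns to each
$x\in X$ a point $p(x)\in[l_x,r_x]$. It \emph{reverses} a pair $(x,y)$ if
$p(x)>p(y)$. It is well known that placements can replace linear extensions;
this point of view is used by Kierstead and Trotter~\cite{KT} and by Bir\'o and
Wan~\cite{BW}. We include the short proof.

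\begin{lemma}\label{lem-place}
A system $X$ satisfies $\dim X\le t$ if and only if it has $t$ placements such
that each ordered pair of distinct intersecting intervals is reversed by at
least one of them.
\end{lemma}
\begin{proof}
If $p$ is a placement and $xRy$, then $p(x)<p(y)$. Thus sorting $X$ by $p$,
with ties broken arbitrarily, yields a linear extension. Conversely, let
$x_1,\dotsc,x_n$ be a linear extension. For $j\le k$ we do not have $x_kRx_j$,
and hence $l_{x_j}<r_{x_k}$. For small $\varepsilon>0$, the formula
$p(x_k)=\max_{j\le k}l_{x_j}+k\varepsilon$ therefore defines a placement with
$p(x_1)<\dotsb<p(x_n)$.
\end{proof}

We now introduce a variant of realizers that refers only to the crossing
relation.

\begin{definition}
A \emph{$t$-marking} of a system $X$ is a tuple $(p_1,\dotsc,p_t)$ of
placements satisfying these axioms.
\begin{itemize}
\item[M1)] For each $x\in X$, there are $i,j\in[t]$ with $p_i(x)=l_x$ and
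$p_j(x)=r_x$.
\item[M2)] Each crossing pair is reversed by at least one $p_i$.
\end{itemize}
We call $p_i(x)$ the $i$-th \emph{coordinate} of~$x$.
\end{definition}

A marking of a system restricts to a marking of any subsystem, and it induces a
marking of any copy and of the mirror image. We may also permute the
coordinates of a marking.

\begin{lemma}\label{lem-markdim}
If $X$ has a $t$-marking, then $\dim X\le t$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be intersecting intervals with $l_x<l_y$. The pair $(y,x)$ is
reversed in a coordinate where $x$ is placed at~$l_x$. If $ySx$, then $(x,y)$
is reversed in a coordinate where $x$ is placed at $r_x$. Otherwise $xTy$, and
$(x,y)$ is reversed by M2. Now apply Lemma~\ref{lem-place}.
\end{proof}

In the presence of guards, this sufficient condition becomes necessary.

\begin{proposition}\label{pro-guards}
Let $t\ge2$. A system $X$ has a $t$-marking if and only if $\dim X^+\le t$.
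\end{proposition}
\begin{proof}
Suppose that $X$ has a $t$-marking. The left guard $g$ of $x$ belongs to a
single crossing pair, namely $(g,x)$. Choose $i$ with $p_i(x)=l_x$, put
$p_i(g)=r_g$, and put all the other coordinates of $g$ at~$l_g$. Treat the
right guards symmetrically. This gives a $t$-marking of $X^+$, so
$\dim X^+\le t$ by Lemma~\ref{lem-markdim}.

Conversely, let $p_1,\dotsc,p_t$ be placements of $X^+$ as in
Lemma~\ref{lem-place}. Each $x\in X$ is below its left guard in some
coordinate, so this coordinate of $x$ lies inside the guard. Move it to~$l_x$.
Likewise, some coordinate of $x$ lies in its right guard, and we move it
to~$r_x$. The modified placements of $X$ satisfy M1.

To check M2, let $xTy$ in $X$, and choose $i$ such that
$l_y\le p_i(y)<p_i(x)\le r_x$ before the modification. The left guard of $x$
lies to the left of $l_y$, so $p_i(x)$ has not decreased. The right guard of
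$y$ lies to the right of $r_x$, so $p_i(y)$ has not increased. Thus $(x,y)$ is
still reversed.
\end{proof}

\subsection{Markings and depth}\label{ssec-depth}

A system of small depth splits into few Catalan pairs of type~2, and this gives
an upper bound on its dimension. Splitting into semiorders is also the approach
of~\cite{KTY} and~\cite{BW}, and the treatment of a single semiorder below
follows the idea of Rabinovitch~\cite{Rabinovitch}.

\begin{lemma}\label{lem-upper}
Let $s\ge2$. Every system of depth at most $\binom{s}{\lfloor s/2\rfloor}$ has
an $(s+3)$-marking.
\end{lemma}
\begin{proof}
Partition the system into at most $\binom{s}{\lfloor s/2\rfloor}$ antichains of
$S$, which we call classes. Assign distinct $\lfloor s/2\rfloor$-element
subsets of $[s]$ to the classes. For $i\in[s]$, put $p_i(x)=r_x$ if $i$ belongs
to the set assigned to the class of $x$, and $p_i(x)=l_x$ otherwise. These
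placements satisfy M1. None of the assigned sets contains another, so all the
crossing pairs that meet two distinct classes are reversed.

Within a class, the left endpoints and the right endpoints appear in the same
order. Let $x_1$ be the first interval of the class, and let $G_1$ be the set
of members of the class that intersect $x_1$, including $x_1$ itself. Remove
$G_1$ and repeat, to obtain $x_2$, $G_2$, and so on. All the members of $G_j$
contain a common segment ending at $r_{x_j}$. We let $p_{s+1}$ place them in
this segment, in the order opposite to that of their left endpoints. This
reverses the crossing pairs inside~$G_j$.

If $x\in G_j$ and $y\in G_k$ with $k\ge j+2$, then $r_x<r_{x_{j+1}}<l_y$. Hence
each remaining crossing pair has its first member in some $G_j$ and its second
member in~$G_{j+1}$. Let $p_{s+2}$ use the right endpoints for odd $j$ and the
left endpoints for even $j$, and let $p_{s+3}$ do the opposite. One of these
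two placements reverses the pair.
\end{proof}

The next lemma shows that this bound is close to optimal. Like the shift graph
argument of~\cite{FHRT}, its proof labels each interval by a set of
coordinates. We then use a density argument to compare the labels of intervals
of different lengths.

\begin{lemma}\label{lem-lower}
For every $t\ge1$, there is a system $Y_t$ with $2^t+1$ distinct lengths, such
that no $t$ placements reverse all the crossing pairs of~$Y_t$. In particular,
$Y_t$ has no $t$-marking, and $\dim Y_t>t$.
\end{lemma}
\begin{proof}
Put $d=2^t+1$, $M=2^{td}+1$ and $\varepsilon=1/(4d)$. Let $Y_t$ consist of the
intervals
\[
y(k,a)=\bigl[\,a+k\varepsilon,\ a+M^k+\tfrac12+k\varepsilon\,\bigr],
\qquad k\in[d],\ a\in[M^d].
\]
Their endpoints are distinct, and they have $d$ distinct lengths. Suppose that
$p_1,\dotsc,p_t$ reverse all the crossing pairs, and define
\[
N(k,a)=\{i\in[t] : p_i(y(k,a))<a+M^{k-1}\}.
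\]
The tuple $(N(1,a),\dotsc,N(d,a))$ takes at most $M-1$ values. Hence there is a
set $Z\subseteq[M^d]$ with $|Z|>M^{d-1}$, on which it has a constant value
$(N_1,\dotsc,N_d)$. Since $d>2^t$, there are indices $k<j$ with $N_k=N_j$.

Divide $[M^d]$ into $M^{d-k}$ segments of $M^k$ consecutive integers. One of
them contains more than $M^{k-1}$ elements of~$Z$. Thus there are $a,b\in Z$
with $M^{k-1}\le b-a\le M^k-1$. The intervals $x=y(k,a)$ and $y=y(j,b)$ satisfy
\[
l_x<b<l_y<a+M^k<r_x<a+M^k+1\le b+M^{j-1}<r_y.
\]
Therefore $xTy$, and some $p_i$ reverses $(x,y)$. For this $i$, we have
\[
a+M^{k-1}\le b<p_i(y)<p_i(x)<b+M^{j-1}.
\]
It follows that $i\in N(j,b)=N_j$ and $i\notin N(k,a)=N_k$, a contradiction.
The bound on the dimension follows from Lemma~\ref{lem-place}.
\end{proof}

\section{Keys and colorings}\label{sec-keys}

In this section, we show how a system can force an interval to select a single
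coordinate, which will play the role of a color. We fix an integer $t\ge3$, and
by a marking we now mean a $t$-marking.

Let $K$ be a system with at least two members, let $w$ be the member with the
largest right endpoint, and let $H=K\setminus\{w\}$. Suppose that $l_w$ lies in
the span of~$H$. We call $H$ the \emph{body} of $K$ and $w$ its \emph{handle}.
The \emph{tail} of $w$ is the set of points of $w$ lying strictly to the right
of the span of~$H$.

\begin{definition}
Such a system $K$ is a \emph{key} if it satisfies these conditions.
\begin{itemize}
\item[K1)] In every marking of $K$, exactly one coordinate of $w$ lies in the
tail. The index of this coordinate is the \emph{color} of~$w$.
\item[K2)] For each $c\in[t]$, there is a marking of $K$ with $p_c(w)=r_w$ and
$p_i(w)=l_w$ for all $i\ne c$.
\end{itemize}
\end{definition}

By M1, a handle of color $c$ always has $p_c(w)=r_w$.

The largest systems that admit a marking are not known explicitly, and we will
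not describe a key explicitly either. Instead, we examine the step at which a
system, extended at its right end, ceases to have a marking.

\begin{lemma}\label{lem-key}
There is a key whose body has depth at most $2^t+1$.
\end{lemma}
\begin{proof}
Let $Y$ be an inclusion-minimal subsystem of $Y_t$ that has no marking. It
exists by Lemma~\ref{lem-lower}, and it has at least two members. Let $y$ be
the member of $Y$ with the largest right endpoint, and put
$H=Y\setminus\{y\}$. Then $H$ has a marking, and its depth is at most $2^t+1$.

Let $q$ be a real number that is not an endpoint of~$H$. Given a marking of
$H$, say that a set $J\subseteq[t]$ \emph{covers} $q$ if for each $u\in H$
containing $q$, there is an $i\in J$ with $p_i(u)>q$. By M1, the set $[t]$
always covers~$q$. Let $\delta(q)$ be the least size of a set that covers $q$,
where the minimum is also taken over all the markings of~$H$. We need three
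properties of~$\delta$.

\begin{itemize}
\item[(a)] If $q$ lies outside the span of $H$, then $\delta(q)=0$. This is
clear.

\item[(b)] If $q'<q$ and at most one endpoint of $H$ lies between $q'$ and $q$,
then $\delta(q')\le\delta(q)+1$. Indeed, fix a marking and a set $J$ of size
$\delta(q)$ that covers~$q$. An interval containing both $q'$ and $q$ has a
coordinate indexed by $J$ that exceeds $q$, and hence exceeds~$q'$. At most one
interval $u$ contains $q'$ but not~$q$. If it exists, add to $J$ an index $i$
with $p_i(u)=r_u$. The resulting set covers~$q'$.

\item[(c)] We have $\delta(l_y)=t$. Otherwise, in some marking of $H$, a set
$J$ of size $t-1$ covers~$l_y$. Put $p_i(y)=l_y$ for $i\in J$, and put the
remaining coordinate of $y$ at~$r_y$. Since $y$ ends last, the only crossing
pairs involving $y$ are the pairs $(u,y)$ with $l_y\in u$, and these are
reversed. We obtain a marking of $Y$, which is impossible.
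\end{itemize}

Start with a point to the right of $H$, and move it leftwards to $l_y$, passing
at most one endpoint in each step. By (a), (b) and (c), we meet a point $q$
with $\delta(q)=t-1$. This point lies in the span of $H$ by~(a). Let $w$ be an
interval that starts at $q$ and ends to the right of~$H$. We claim that
$K=H\cup\{w\}$ is a key.

Consider a marking of $K$, and let $J$ be the set of indices $i$ for which
$p_i(w)$ is not in the tail. If $u\in H$ contains $q$, then $uTw$, so there is
an $i$ with $q\le p_i(w)<p_i(u)$. This $i$ belongs to~$J$. Hence $J$ covers
$q$, and $|J|\ge t-1$. Since some coordinate of $w$ equals $r_w$, we get K1.

For K2, take a marking of $H$ in which a set of size $t-1$ covers~$q$. After
permuting the coordinates, we may assume that this set is $[t]\setminus\{c\}$.
Extend the marking to $w$ in the same way as in~(c).
\end{proof}

From now on, we fix a key as in Lemma~\ref{lem-key}. Its size depends only
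on~$t$.

\begin{definition}
For $k\ge2$, a \emph{$k$-block} is a union of $k$ copies of the key, with
bodies $H_1,\dotsc,H_k$ and handles $w_1,\dotsc,w_k$, arranged as follows (see
Figure~\ref{fig-block}).
\begin{itemize}
\item The spans of $H_1,\dotsc,H_k$ are disjoint, and appear from left to right
in this order.
\item All the handles end to the right of the span of $H_k$, and
$r_{w_1}<\dotsb<r_{w_k}$.
\end{itemize}
The \emph{first port} of the block is the open segment between the spans of
$H_{k-1}$ and~$H_k$. The \emph{second port} is the open segment between
$r_{w_1}$ and~$r_{w_2}$.
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \a/\i in {0/1,2.4/2,4.8/3}{
  \draw[fill=black!12] (\a,-0.4) rectangle (\a+1.6,0.2);
  \node at (\a+0.8,-0.1) {$H_{\i}$};}
\draw[|-|,thick] (0.8,0.5) node[left] {$w_1$} -- (7.4,0.5);
\draw[|-|,thick] (3.2,0.9) node[left] {$w_2$} -- (8.6,0.9);
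\draw[|-|,thick] (5.6,1.3) node[left] {$w_3$} -- (9.4,1.3);
\draw[|->] (4.4,1.8) -- (11,1.8);
\draw[|->] (8.0,2.2) -- (11,2.2);
\draw[dotted] (4.4,1.8) -- (4.4,-0.6) node[below] {\small first port};
\draw[dotted] (8.0,2.2) -- (8.0,-0.6) node[below] {\small second port};
\end{tikzpicture}
\caption{A $3$-block, together with two long intervals starting in its
ports.}\label{fig-block}
\end{figure}

\begin{observation}\label{obs-block}
The crossing pairs of a $k$-block are those inside the individual keys, and the
pairs $(w_i,w_j)$ with $i<j$. Suppose that an interval $y$ starts in a port and
ends to the right of the block. Then $y$ forms a crossing pair with a member
$u$ of the block if and only if $l_y\in u$. These members are
$w_1,\dotsc,w_{k-1}$ for the first port, and $w_2,\dotsc,w_k$ for the second
port. In both cases, $l_y$ lies in their tails.
\end{observation}

\begin{lemma}\label{lem-block}
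Consider a $k$-block.
\begin{enumerate}
\item In every marking of the block, the handles have distinct colors.
\item For any distinct $c_1,\dotsc,c_k\in[t]$, the block has a marking in which
$w_i$ has color $c_i$ for each $i$.
\item Let $y$ be an interval that starts in the tail of a handle $w$ and ends
to the right of~$w$. In any marking of a system containing the block and $y$,
we have $p_c(y)<r_w$, where $c$ is the color of~$w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the third part. Since $wTy$, there is an $i$ with
$l_y\le p_i(y)<p_i(w)\le r_w$. Then $p_i(w)$ lies in the tail of $w$, so $i=c$
by K1.

For the first part, let $i<j$, and let $c$ be the color of~$w_i$. The handle
$w_j$ starts in the tail of $w_i$, so the argument just given shows that
$p_c(w_j)<r_{w_i}<r_{w_j}$. Hence $c$ is not the color of~$w_j$.

For the second part, mark the $i$-th key as in K2, with color~$c_i$. For $i<j$,
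we then have $p_{c_i}(w_i)=r_{w_i}>l_{w_j}=p_{c_i}(w_j)$. By
Observation~\ref{obs-block}, all the crossing pairs are reversed.
\end{proof}

We use the same terminology for mirror images of blocks. The mirror versions of
Observation~\ref{obs-block} and Lemma~\ref{lem-block} then apply, with left and
right exchanged.

We can now state our main results.

\begin{theorem}\label{thm-np}
For every fixed $t\ge3$, it is NP-complete to decide whether a given interval
order has dimension at most~$t$. This remains true when the order is given by a
system of depth at most $2^t+11$.
\end{theorem}

\begin{theorem}\label{thm-depth}
Let $f(d)$ be the largest dimension of an interval order that has a
representation with at most $d$ distinct lengths, and let $g(d)$ be the largest
dimension of an interval order of depth at most~$d$. For $d\ge3$, we have
\[
\log_2 d\le f(d)\le g(d)\le\log_2 d+\tfrac12\log_2\log_2 d+O(1).
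\]
\end{theorem}

The range of $t$ in Theorem~\ref{thm-np} is best possible unless
$\mathrm{P}=\mathrm{NP}$, since the cases $t\le2$ are polynomial for all
posets. The exponential dependence of the depth on $t$ cannot be avoided
either. By Theorem~\ref{thm-depth}, there is a constant $\gamma>0$ such that
for large $t$, every interval order of depth at most $\gamma 2^t/\sqrt t$ has
dimension at most~$t$.

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm-np}}

The problem belongs to NP, because a realizer can be verified in polynomial
time. For hardness, we use the fact that for fixed $t\ge3$, it is NP-complete
to decide whether a graph has a proper $t$-coloring~\cite{GJ}. Graph coloring
is also the source of hardness in~\cite{Yannakakis}.

It is convenient to work with a slightly more general problem. An
\emph{instance} $\Phi$ consists of a list of variables and a list of
constraints. Each constraint has the form $u=v$ or $u\ne v$, for two distinct
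variables $u$ and~$v$. A \emph{solution} assigns to each variable a value in
$[t]$ so that all the constraints hold.

Given $\Phi$, we construct a system $X_\Phi$ in three steps.
\begin{itemize}
\item For each variable $v$, take a $(t-1)$-block~$B_v$. Place these blocks to
the left of the point $-1$, with disjoint spans, in the order of the variables.
\item For each constraint $e$, take the mirror image $B_e$ of a $2$-block.
Place these blocks to the right of the point $1$, with disjoint spans, in the
order of the constraints. If $e$ is $u\ne v$, assign the first port of $B_e$ to
$u$ and the second port to~$v$. If $e$ is $u=v$, assign the first port to both
$u$ and~$v$.
\item For each constraint $e$ and each of its two variables $v$, add two
intervals, called \emph{connectors}. One starts in the first port of $B_v$, and
the other in the second port. Both end in the port of $B_e$ assigned to~$v$.
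\end{itemize}
All the endpoints are chosen to be distinct. Each port of $B_e$ lies in exactly
one handle of $B_e$, and we let $z(e,v)$ denote the handle containing the port
assigned to~$v$. The size of $X_\Phi$ is linear in the number of variables and
constraints, and the order of its endpoints can be computed in polynomial time.

\begin{proposition}\label{pro-reduction}
The system $X_\Phi$ has a marking if and only if $\Phi$ has a solution.
\end{proposition}
\begin{proof}
Suppose first that $X_\Phi$ has a marking. By Lemma~\ref{lem-block}, the $t-1$
handles of $B_v$ have distinct colors. Let $c(v)$ be the unique element of
$[t]$ that is not among these colors.

Let $v$ be a variable of a constraint $e$, and let $c$ be the color of
$z(e,v)$. We claim that $c=c(v)$. Let $w$ be any handle of $B_v$, and let $c'$
be its color. By Observation~\ref{obs-block}, at least one of the two
connectors joining $B_v$ to $B_e$ starts in the tail of~$w$. Call it~$y$. The
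third part of Lemma~\ref{lem-block} gives $p_{c'}(y)<-1$. Its mirror version,
applied to $z(e,v)$, gives $p_c(y)>1$. Hence $c\ne c'$, and the claim follows.

If $e$ is the constraint $u=v$, then $z(e,u)=z(e,v)$, and so $c(u)=c(v)$. If
$e$ is the constraint $u\ne v$, then $z(e,u)$ and $z(e,v)$ are the two handles
of $B_e$. They have distinct colors, and so $c(u)\ne c(v)$. Thus we have found
a solution.

Conversely, let $v\mapsto c(v)$ be a solution. Using the second part of
Lemma~\ref{lem-block}, mark each $B_v$ so that its handles receive the $t-1$
colors other than~$c(v)$. Mark each $B_e$ so that $z(e,v)$ has color $c(v)$ for
both variables $v$ of~$e$. This is possible because $e$ is satisfied; if $e$ is
an equality, the unused handle receives any other color.

It remains to mark the connectors. Choose points $m(y)\in(-1,1)$, one for each
connector $y$, so that $l_y<l_{y'}$ implies $m(y)>m(y')$. Let $y$ be a
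connector starting in~$B_v$. Its left endpoint lies in exactly $t-2$ handles,
and we let $\Lambda(y)$ be the set of their colors. This set is nonempty and
does not contain~$c(v)$. Put $\rho(y)=c(v)$, and let $\mu(y)$ be the one
remaining element of~$[t]$. Define
\[
p_i(y)=\begin{cases}
l_y&\text{if } i\in\Lambda(y),\\
m(y)&\text{if } i=\mu(y),\\
r_y&\text{if } i=\rho(y).
\end{cases}
\]
Then M1 holds. To verify M2, we go through the crossing pairs of~$X_\Phi$.

Pairs inside a block are reversed by construction, and distinct blocks are
disjoint. Consider a connector $y$ joining $B_v$ to~$B_e$. Any other block is
either contained in $y$ or disjoint from it. By Observation~\ref{obs-block},
the crossing pairs formed by $y$ and a member of a block are therefore of two
kinds. The first kind is $(w,y)$, where $w$ is a handle of $B_v$
containing~$l_y$. The color $c'$ of $w$ belongs to $\Lambda(y)$, so
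$p_{c'}(w)=r_w>l_y=p_{c'}(y)$. The second kind is $(y,z)$ with $z=z(e,v)$. Here
$p_{c(v)}(y)=r_y>l_z=p_{c(v)}(z)$.

Finally, let $(y,y')$ be a crossing pair of two connectors. There are three
cases.
\begin{itemize}
\item Suppose that $\Lambda(y)\ne\Lambda(y')$. The two sets have the same size,
so there is an $i\in\Lambda(y')\setminus\Lambda(y)$. Then $p_i(y)>-1>p_i(y')$.
\item Suppose that $\Lambda(y)=\Lambda(y')$ and $\mu(y)\ne\mu(y')$. Then
$\rho(y)=\mu(y')$, and for this index $i$ we have $p_i(y)>1>p_i(y')$.
\item Suppose that $\Lambda(y)=\Lambda(y')$ and $\mu(y)=\mu(y')$. For
$i=\mu(y)$ we have $p_i(y)=m(y)>m(y')=p_i(y')$, because $l_y<l_{y'}$.
\end{itemize}
In each case the pair is reversed, and we have constructed a marking.
\end{proof}

Propositions~\ref{pro-guards} and~\ref{pro-reduction} show that
$\dim X_\Phi^+\le t$ if and only if $\Phi$ has a solution. Taking a variable
for each vertex of a graph and an inequality for each edge, we obtain the first
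assertion of the theorem.

For the second assertion, we encode the graph differently. Let $G$ have
vertices $1,\dotsc,n$ and edges $e_1,\dotsc,e_m$, with $m\ge1$. The variables
of $\Phi$ are $v_{s,a}$ for $s\in[m]$ and $a\in[n]$, in the lexicographic order
of $(s,a)$. The list of constraints begins with the equalities
$v_{s,a}=v_{s+1,a}$ for $s<m$, again in lexicographic order. They are followed
by the inequalities $v_{s,a}\ne v_{s,b}$, where $e_s=\{a,b\}$, in the order
of~$s$. Clearly, $\Phi$ has a solution if and only if $G$ is $t$-colorable.

Divide the connectors into eight classes according to three binary criteria:
whether the constraint is an equality or an inequality, whether the variable is
its first or its second variable, and in which of the two ports the connector
starts. Two connectors of the same class belong to distinct variables and to
distinct constraints, and these appear in the same order in their lists. Hence
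neither connector is nested in the other.

An $S$-chain of $X_\Phi$ thus contains at most eight connectors. Its other
members all belong to one block. At most one of them is a handle, since the
handles of a block cross each other. The rest belong to a single body, so there
are at most $2^t+1$ of them. It follows that $X_\Phi$ has depth at most
$2^t+10$, and $X_\Phi^+$ has depth at most $2^t+11$. This proves
Theorem~\ref{thm-np}.

\subsubsection{Proof of Theorem~\ref{thm-depth}}

In this proof, $t$ is no longer fixed. Put $t=\lceil\log_2 d\rceil-1$, so that
$t\ge1$ and $2^t+1\le d$. The system $Y_t$ of Lemma~\ref{lem-lower} has at most
$d$ distinct lengths, and its dimension is at least $t+1\ge\log_2 d$. This
gives the first inequality.

A representation with at most $d$ lengths can be turned into a system with at
most $d$ lengths, whose depth is then at most~$d$. Hence $f(d)\le g(d)$.

Lastly, let $s\ge2$ be the least integer with
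$\binom{s}{\lfloor s/2\rfloor}\ge d$. By Stirling's formula,
$s=\log_2 d+\frac12\log_2\log_2 d+O(1)$. Lemmas~\ref{lem-upper}
and~\ref{lem-markdim} give $g(d)\le s+3$, and Theorem~\ref{thm-depth} is
proved.

\section{Further Remarks and Open Problems}

\paragraph{Exponential time.}
The first encoding in the proof of Theorem~\ref{thm-np} turns a graph with $n$
vertices and $m$ edges into an interval order with $O(n+m)$ elements. Under the
Exponential Time Hypothesis, $t$-colorability cannot be decided in time
$2^{o(n+m)}$ for any fixed $t\ge3$; this follows from the work of Impagliazzo,
Paturi and Zane~\cite{IPZ}. Under the same hypothesis, there is therefore no
algorithm that decides in time $2^{o(N)}$ whether an interval order with $N$
elements has dimension at most~$t$.

\paragraph{Approximation.}
The case $t=3$ of Theorem~\ref{thm-np} shows that it is NP-hard to approximate
the dimension of an interval order within any factor smaller than~$4/3$. Our
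reduction does not give a larger gap, because a key is built for one value of
$t$, and we have no control over its markings with more coordinates. For
general posets, no constant-factor approximation exists unless
$\mathrm{NP}=\mathrm{ZPP}$~\cite{HJ}, but interval orders may well behave
differently.

\begin{problem}
Is there a polynomial-time algorithm that determines the dimension of an
interval order up to an additive constant?
\end{problem}

\paragraph{Small depth.}
Interval orders of depth one are the semiorders, and their dimension can be
computed in polynomial time. By Theorem~\ref{thm-np}, the problem is NP-hard
for depth~$19$. We have made no attempt to optimize this number, and an
explicit key for $t=3$ would probably reduce it.

\begin{problem}
Is it NP-complete to decide whether an interval order of depth two has
dimension at most three?
\end{problem}

\paragraph{The second-order term.}
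Theorem~\ref{thm-depth} determines $f(d)$ and $g(d)$ only up to an additive
term of order $\log\log d$. The upper bound assigns to the classes an antichain
of subsets of $[s]$, while the proof of the lower bound only shows that the
sets $N_1,\dotsc,N_d$ must be distinct.

\begin{problem}
Determine $g(d)$ up to an additive constant. Is the difference $g(d)-f(d)$
bounded?
\end{problem}

\end{document}
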